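\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Le}{Lemma}[section]
\newtheorem{Sa}[Le]{Theorem}
\newtheorem{pro}[Le]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Le]{Definition}
\newtheorem{Bsp}[Le]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\s}{\sigma}
\newcommand{\G}{\Gamma}
\newcommand{\U}{\mathsf{u}}
\newcommand{\V}{\mathsf{v}}

\begin{document}
\title[Equality of skew characters of thickened ribbons]{Equality Of Skew Characters Of Thickened Ribbons With One Thick End}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the equalities of skew characters for connected diagrams without a $3\times3$ square which end in a $2\times2$ square and begin with three diagonals of length one, apart from three explicit periodic families. The thick parts may be arbitrary in number and shape. Every nontrivial equality comes from composing equivalent ribbons with a fixed diagram, as predicted by McNamara and van Willigenburg, and the size of every equivalence class is a power of $2$.
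\end{abstract}
\maketitle

\section{Introduction}
Two skew diagrams are called equivalent, $D\sim D'$, if they have the same skew character, that is, if $s_D=s_{D'}$. Every diagram is equivalent to its rotation $D^*$. To describe all other equivalences is a long-standing open problem.

For ribbons it was solved in \cite{BTW}. Reiner, Shaw and van Willigenburg reduced it to connected diagrams and conjectured that the size of every class is a power of $2$ \cite[Conjecture 9.1]{RSW}. McNamara and van Willigenburg introduced a composition $A\circ_WE$ and conjectured that all equivalences arise by rotating factors of iterated compositions \cite[Conjecture 5.7]{MW}. That this always gives equivalent diagrams was proved by Olson-Harris \cite[Theorem 5.3.9]{OH}.

Much less is known about the converse. The next case after ribbons is that of \emph{thickened ribbons}, the connected diagrams without a $3\times3$ square. The closest earlier result is due to Jin and Li \cite{JL}, who treated those with exactly one maximal $2\times m$ or $m\times2$ block.

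We will prove the converse, and the power of $2$ conjecture, for thickened ribbons with any number of thick parts of any shape, under the following hypothesis. Let $\ell_0,\dots,\ell_{n-1}$ be the lengths of the diagonals of $D$ from southwest to northeast, and put $\ell_{-1}=\ell_n=0$.
\begin{itemize}
\item[(H1)] All $\ell_x\le2$, and $\ell_0=\ell_1=\ell_2=1$, $\ell_{n-2}=2$. We write $y\ge3$ for the first index with $\ell_y=2$.
\item[(H2)] The set $\{x:\ell_x\ne\ell_{x-1}\}$ is not contained in $\{0,1\}+y\ZZ$, in $\{0,-1\}+y\ZZ$ or in $\{0,-1\}+(y+1)\ZZ$.
\end{itemize}
For example, (H2) holds if the last run of $2$'s has length at most $y-2$. The result is Theorem~\ref{main}. We do not settle the two conjectures for arbitrary diagrams.

Instead of comparing coefficients we compare kernels of Jacobi--Trudi matrices. Three of the ideas used come from elsewhere. Factorizations of cofactors have been applied to principal minors in \cite{AV}. The reduction in Lemma~\ref{reduce} is modelled on Dyson's transform in additive number theory. Lowering a period by repeated greatest common divisors is the method of \cite{FW} and, for ribbons, of \cite{BTW}.

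\section{Notation and Jacobi--Trudi kernels}
We will use the following known results.

\begin{Sa}\label{known}
\begin{enumerate}
\item The function $s_D$ is irreducible if and only if $D$ is connected \cite[Section 6]{RSW}, \cite{BRW}.
\item Equivalent diagrams contain the same number of $a\times b$ rectangles for all $a,b$ \cite[Corollary 8.11]{RSW}.
\item The size of the equivalence class of a ribbon is a power of $2$ \cite[Theorem 4.1]{BTW}.
\end{enumerate}
\end{Sa}

So a diagram equivalent to a thickened ribbon is a thickened ribbon with the same numbers of boxes, rows and diagonals.

A \emph{mark} is a pair $(\U,x)$ or $(\V,x)$ with an integer $x$, its position. A \emph{pattern} $\s$ is a set of marks with positions in $[0,n]$. A position is an \emph{open}, a \emph{letter} or a \emph{close} of $\s$ if it carries two marks, one mark or no mark of $\s$. We write $\s+p$ for the translate of $\s$ by $p$, with positions beyond $n$ discarded. The dual pattern $\s^*$ contains $(\U,x)$ if and only if $(\V,n-x)\notin\s$, and $(\V,x)$ if and only if $(\U,n-x)\notin\s$.

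Let $\lambda/\mu$ be connected with $l$ rows, $\mu_l=0$ and $n=\lambda_1+l-1$ diagonals. Put
\[U=\{\mu_j-j+l:1\le j\le l\},\qquad V=[0,n]\setminus\{\lambda_i-i+l:1\le i\le l\}.\]
The \emph{word} $w$ of $\lambda/\mu$ consists of the $n+1$ marks $(\U,x)$, $x\in U$, and $(\V,x)$, $x\in V$. We identify diagrams with their words; then $w^*$ is the rotation of $w$. The position $x$ is an open if $\ell_x>\ell_{x-1}$ and a close if $\ell_x<\ell_{x-1}$. In a thickened ribbon which is not a ribbon, opens and closes therefore alternate, except that the first two are opens and the last two are closes. The Jacobi--Trudi identity reads
\[s_w=\det(h_{a-b})_{a\in[0,n]\setminus V,\;b\in U}.\]
The variable $h_n$ occurs only in the entry $(n,0)$. As $s_w$ is linear in $h_n$, it remains irreducible over $\CC$.

Let $R=\CC[z]/(z^{n+1})$. We regard $s_w$ as a function of $H=1+h_1z+\dots+h_nz^n\in R$. Given $H$, the \emph{coordinates} of $L\in R$ at the marks $(\U,x)$ and $(\V,x)$ are $[z^x]L$ and $[z^x]HL$. Let $M_\s(H)$ be the space of all $L$ whose coordinates vanish outside $\s$. Then $M_w(H)$ is the kernel of the Jacobi--Trudi matrix.

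Fix a connected diagram $D$, and put $\Delta=\partial s_D/\partial h_n$ and
\[X=\{H:s_D(H)=0,\ \Delta(H)\ne0\}.\]

\begin{Le}\label{grad}
Let $w\sim D$ and $H\in X$. Then $M_w(H)$ is spanned by one element $L_w$ with constant term $1$, which is a regular function of $H$. The product $L_wL_{w^*}\in R$ is the same for all $w\sim D$.
\end{Le}
\begin{proof}
The cofactor of the entry $(n,0)$ is $\Delta\ne0$, so the first claim follows from Cramer's rule. A vector $(r_a)$ lies in the left kernel if and only if $\sum_a r_az^{n-a}\in M_{w^*}(H)$. The matrix of cofactors has rank one, so its entry $(a,b)$ is $\Delta\cdot[z^{n-a}]L_{w^*}\cdot[z^b]L_w$. Summing over $a-b=k$ gives
\[\partial s_D/\partial h_k=\Delta\cdot[z^{n-k}]L_wL_{w^*}\qquad(1\le k\le n).\]
The remaining coefficient is determined by $[z^n](HL_w)L_{w^*}=0$, which holds because $HL_w$ is supported on $V$ and $L_{w^*}$ on the complement of $n-V$.
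\end{proof}

\section{Equality of skew characters}
\subsection{Notation and preliminaries}
From now on $D$ satisfies (H1) and $v$ is its word. Let $S$ be the part of $v$ in $[0,y]$. It has opens at $0$ and $y$ and letters in between. Let $T$ be the set of the four marks at the positions $-1$ and $0$. Then $v$ is disjoint from $T+n$.

Put $H_*=(1-3z)/(1-z)$ and write $L=(1-z)f$, so that $H_*L=(1-3z)f$. If $(\U,x)\notin\s$ then $L\in M_\s(H_*)$ requires $f_x=f_{x-1}$, and if $(\V,x)\notin\s$ it requires $f_x=3f_{x-1}$. At a close both $f_{x-1}$ and $f_x$ vanish, and at an open there is no condition.

Hence, if $0$ is an open of $\s$, the space $M_\s(H_*)/(1-z)$ has the following basis. For every open $o$, let $o'$ be the next open (or $n+1$ if there is none). If there is no close in $[o,o')$ we take the \emph{string} $z^o+f_{o+1}z^{o+1}+\dots+f_{o'-1}z^{o'-1}$, in which each ratio $f_x/f_{x-1}\in\{1,3\}$ records the letter at $x$. Comparing second coefficients shows:
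\begin{equation}\label{noprod}
\text{a product of two strings which are not monomials is not a string.}
\end{equation}

The word $v$ has one string $f$, of degree $y-1$, and the nonzero coordinates of $(1-z)f$ are exactly those in $S$. Adding the mark $(\V,n)$ to $v$ creates no new string, so $\Delta(H_*)\neq0$ and $H_*\in X$. The only string of $v^*$ is $1$.

Let $w\sim D$. By Lemma~\ref{grad} the product of the strings of $w$ and $w^*$ is $f$; no truncation occurs, as its degree is less than $n$. By \eqref{noprod} one of the two strings is $1$ and the other is $f$. Let $\C$ be the set of all $w\sim D$ whose string is $f$. These words agree with $v$ on $[0,y]$ and have closes at $n-1$ and $n$. The class of $D$ is the disjoint union of $\C$ and $\C^*$.

\begin{Def}
Put $Z_\s=\{H\in X:M_\s(H)\neq0\}$. A pair of patterns $(\s,\tau)$ is \emph{admissible} if $\s\subseteq w\subseteq\tau$ for all $w\in\C$ and $H_*\in Z_\s=Z_{\tau^*}$.
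\end{Def}

For an admissible pair we have $S\subseteq\s$, and $n-1$ and $n$ are closes of $\tau$. The pair
\[\s_0=\bigcap_{w\in\C}w,\qquad\tau_0=\bigcup_{w\in\C}w\]
is admissible. Indeed, $Z_{\s_0}$ is the set where all $L_w$, $w\in\C$, agree, and $Z_{\tau_0^*}$ is the set where all $L_{w^*}$ agree. These sets coincide by Lemma~\ref{grad}.

\begin{Le}\label{conormal}
Let $(\s,\tau)$ be admissible and $H\in Z_\s$. Then
\[I(H):=M_\tau(H)/L_v=M_{\s^*}(H)/L_{v^*}.\]
\end{Le}
\begin{proof}
Consider the pairs $(L,P)$ with constant terms $1$ such that $L$ is supported on the $\U$-marks and $P$ on the $\V$-marks of $\s$. The map $(L,P)\mapsto P/L$ is an isomorphism from an open subset of this affine space onto $Z_\s$, with inverse $H\mapsto(L_v,HL_v)$. So the sum of $\CC H$ and the tangent space of $Z_\s$ at $H$ consists of all $(P'-HL')/L_v$, where $L',P'$ have these supports and arbitrary constant terms. Its annihilator under the pairing $(a,b)\mapsto[z^n]ab$ is $L_vM_{\s^*}(H)$. The same computation for $Z_{\tau^*}=Z_\s$ gives $L_{v^*}M_\tau(H)$.
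\end{proof}

\begin{Le}\label{shape}
For an admissible pair there is a set $\G\ni0$ such that $I(H_*)$ is spanned by the $z^p$, $p\in\G$. Put $G=n-\G$.
\begin{enumerate}
\item The pairs of consecutive opens of $\tau$ with no close between them are the pairs $(p,p+y)$, $p\in\G$, and $\tau$ agrees with $S+p$ on $[p,p+y]$. In particular the elements of $\G$ are at least $y$ apart.
\item The pairs of consecutive closes of $\s$ with no open between them are the pairs $(c-1,c)$, $c\in G$.
\end{enumerate}
\end{Le}
\begin{proof}
By Lemma~\ref{conormal} the span of the strings $F_i$ of $\tau$ is $f$ times the span of the strings $g_i$ of $\s^*$. The $g_i$ have degree less than $n-y$, so this is an identity of polynomials. We number the strings so that $F_i$ and $g_i$ have order $p_i$, with $p_1<p_2<\cdots$.

We show by downward induction that $g_i=z^{p_i}$ and $F_i=z^{p_i}f$. We have $fg_i=F_i+\sum_{j>i}\gamma_jF_j$, and so $F_i=f\cdot(g_i-\sum_{j>i}\gamma_jz^{p_j})$. Both $F_i$ and $g_i$ have degree less than $p_{i+1}$, so all $\gamma_j$ vanish. Now \eqref{noprod} shows that $g_i$ is a monomial. Statement (1) describes the strings of $\tau$, and (2) is the dual of the description of the strings of $\s^*$.
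\end{proof}

We call the elements of $G$ the \emph{gaps}. Opens of $\s$ are opens of $v$, and closes of $\tau$ are closes of $v$. So, apart from the pairs listed in Lemma~\ref{shape}, the first two opens of $\s$ and the last two closes of $\tau$, opens and closes alternate in both patterns. Counting them gives
\begin{equation}\label{count}
|w\setminus\s|=|\tau\setminus w|=|\G|-1\qquad(w\in\C).
\end{equation}

\begin{Le}\label{reduce}
Let $(\s,\tau)$ be admissible and $\Pi\subseteq\G$. Let $\s'$ arise from $\s$ by removing every mark whose translate by some $p\in\Pi$ has position at most $n$ and is not in $\tau$. Let $\tau'=\tau\cup\bigcup_{p\in\Pi}(\s+p)$. Then $(\s',\tau')$ is admissible, and its set $\G'$ contains $\G$.
\end{Le}
\begin{proof}
Let $Z'$ be the set of all $H\in Z_\s$ with $z^p\in I(H)$ for all $p\in\Pi$. It contains $H_*$. Written as $z^pL_v\in M_\tau(H)$, the condition says $Z'=Z_{\s'}$. Written as $z^pL_{v^*}\in M_{\s^*}(H)$, it says $Z'=Z_{\tau'^*}$. Finally $M_{\tau'}\supseteq M_\tau$.
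\end{proof}

We call this \emph{reducing along} $\Pi$. Note that $\s+p\subseteq\tau'$ and $\s'+p\subseteq\tau$ for $p\in\Pi$.

In the next lemma $\s$ and $\tau$ may come from different admissible pairs. Either of them may also be a word of $\C$, for which we take $G=\{n\}$ and $\G=\{0\}$.

\begin{Le}\label{locate}
Let $G$ belong to $\s$ and $\G$ to $\tau$. Let $n-p\in G$ and $\s+p\subseteq\tau$. Then every mark of $\tau\setminus(\s+p)$ at a position $x\ge p$ lies in $T+c+p$ for some $c\in G$, or in $S+p'$ for some $p'\in\G$.
\end{Le}
\begin{proof}
Put $\rho=\s+p$. Suppose $x$ is a letter of $\rho$ and an open of $\tau$. The maximal interval around $x$ without closes of $\rho$ contains an open of $\rho$. So $\tau$ has two opens and no close in it, and $x\in\{p',p'+y\}$ for some $p'\in\G$.

Otherwise $x$ is a close of $\rho$ and not of $\tau$. If $x-1$ or $x+1$ is a close of $\rho$, then $x-p\in\{c-1,c\}$ for a gap $c$. If not, $\rho$ has an open on each side of $x$ with no other close in between. So $x\in[p',p'+y]$ for some $p'\in\G$.
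\end{proof}

In particular, for every admissible pair and every $w\in\C$,
\begin{equation}\label{loc}
w\setminus\s\subseteq T+G,\qquad \tau\setminus w\subseteq S+\G.
\end{equation}

\subsection{Proofs}
We assume $|\C|\ge2$ until the final theorem. We first attach to $v$ a sequence $\theta$ which almost has all elements of $\G$ as periods. Then we reduce $(\s_0,\tau_0)$ repeatedly and use $\theta$ to show that $\G$ stays inside $e\ZZ$ for some $e\ge y$. Next we prove that the words of $\C$ have period $e$ outside two marks in each period. Finally we show that these two marks encode equivalent ribbons.

Cut $[0,n]$ after every close of a pattern and call the resulting intervals its \emph{blocks}. Each $x\in[0,n-1]$ lies in a block of $v$ containing an open $o$, and we put
\[\theta(x)=x-o\in\ZZ/y\ZZ.\]
This is well defined, and $\theta(x)=x$ for $0\le x\le y$.

\begin{Le}
For every admissible pair,
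\begin{equation}\label{theta}
\theta(x+p)=\theta(x)\qquad(p\in\G,\ 0\le x<n-p,\ x\notin G).
\end{equation}
\end{Le}
\begin{proof}
Reduce along $\{p\}$ to get $\tau'\supseteq\s+p$. The block of $\s$ containing $x$ has an open $o$ by Lemma~\ref{shape}(2), and $\theta(x)=x-o$. Now $o+p$ is an open of $\tau'$ in the same block of $\tau'$ as $x+p$. This block is a union of blocks of $v$, and all its opens are congruent modulo $y$ by Lemma~\ref{shape}(1).
\end{proof}

We say that a function is \emph{$d$-periodic off $r$} if its values at the arguments $x\not\equiv r\pmod d$ depend only on $x$ modulo $d$.

\begin{Le}\label{path}
Let $d\ge y$. Let $\Theta$ be a function with period $d$ on the integers $x\not\equiv r\pmod d$, with $\Theta(x)=x\in\ZZ/y\ZZ$ for all $x\in[0,y]$ in its domain. Suppose $\Theta(x+\delta)=\Theta(x)$ whenever both sides are defined. Then $\Theta(x)$ depends only on $x$ modulo $d'=\gcd(d,\delta)$, and $d'\ge y$.
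\end{Le}
\begin{proof}
Adding $\delta$ splits $\ZZ/d\ZZ$ into cycles, and a cycle stays connected when one point is removed. This gives the first claim.

Suppose $d'<y$. Then each pair $\{x,x+d'\}\subseteq[0,y]$ contains a point congruent to $r$ modulo $d$. There is at most one such point in $[0,y]$, unless $d=y$ and the points are $0$ and $y$. If $d'=1$, the pairs $\{0,1\},\{1,2\},\{2,3\}$ give a contradiction. If $d'\ge2$, the disjoint pairs $\{0,d'\}$ and $\{1,1+d'\}$ force $d=y=d'+1$, which contradicts $d'\mid d$.
\end{proof}

\begin{Le}\label{euclid}
Take an admissible pair, let $c_1=\min G$, $c_*\in G$ and $y\le m\le c_1$. Suppose $\theta(x+m)=\theta(x)$ whenever $x+m<c_*$ and $x,x+m\notin G$. Then $m$ has a divisor $d\ge y$ such that all gaps $c\le c_*$ are congruent modulo $d$, and $\theta$ is $d$-periodic off $c_*$ on $[0,c_*)$.
\end{Le}
\begin{proof}
Let $\Theta$ be the function with period $m$ which agrees with $\theta$ on $[0,m)$. We go through the gaps $c\le c_*$ in increasing order. We maintain a divisor $d\ge y$ of $m$ such that the gaps already treated are congruent to $c_1$ modulo $d$ and $\Theta$ is $d$-periodic off $c_1$. For the gap $c_1$ take $d=m$.

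Let $c$ be the next gap and $\delta=c-c_1$. If $x<c$ and $x\not\equiv c_1\pmod d$, then none of $x,x-m,\dots$ is a gap, so $\theta(x)=\Theta(x)$. For $0\le x<c_1$ with $x+\delta\notin G$, two applications of \eqref{theta} give
\[\theta(x)=\theta(x+n-c_1)=\theta(x+\delta).\]
Since $c_1\ge d$, it follows that $\Theta(x)=\Theta(x+\delta)$ whenever neither argument is congruent to $c_1$. By Lemma~\ref{path} we may replace $d$ by $\gcd(d,\delta)$. At the end $\theta=\Theta$ on $[0,c_*)$ off the class of $c_1$.
\end{proof}

For a pair obtained from $(\s_0,\tau_0)$ by reductions, the \emph{used shifts} are $0$ and the elements of the sets $\Pi$ along which we have reduced.

\begin{Le}\label{partner}
Take such a pair and a gap $c<n$. There are a used shift $p$ and an integer $m$ with $y\le m\le c$ and $p+m\in\G$. Moreover $\theta(x+m)=\theta(x)$ whenever $x+m<n-p$ and $x,x+m\notin G$.
\end{Le}
\begin{proof}
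The word $v$ has a mark in $T+c$. It is not in $\s$, so its position $t$ satisfies $y<t\le c$. If it is not in $\s_0$, then it lies in $\tau\setminus w$ for some $w\in\C$, and we put $p=0$. Otherwise it was removed because of a used shift $p$, and its translate by $p$ lies in $\tau\setminus v$.

In both cases \eqref{loc} gives $p'\in\G$ with $p'\le t+p\le p'+y$. So $m=p'-p$ satisfies $0<m\le c$, and $m\ge y$ by Lemma~\ref{shape}(1). By \eqref{theta} both $\theta(x)$ and $\theta(x+m)$ equal $\theta(x+p')$.
\end{proof}

We now fix the sequence of reductions. Let $\G_0,G_0$ belong to $(\s_0,\tau_0)$, and put $c_0=\min G_0$ and $e_0=\gcd\G_0$. By \eqref{count} we have $c_0<n$. Lemma~\ref{partner} gives $m_0\in\G_0$ with $y\le m_0\le c_0$.

We have $|\G_0|\ge3$. Otherwise, by \eqref{count} and \eqref{loc}, each $w\in\C$ would arise from $\s_0$ by adding one mark of $T+c_0$. The number of rows determines the type of this mark and the number of boxes its position, so $|\C|$ would be $1$.

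\textit{Case A: $e_0=m_0$.} Put $\Pi_0=\{m_0\}$. Here $n-c_0=\max\G_0\ge2m_0$, and so $n-m_0\ge2e_0$.

\textit{Case B: $e_0<m_0$.} Put $\Pi_0=\G_0$. Here $n-p\ge c_0\ge m_0\ge2e_0$ for all $p\in\Pi_0$.

Reduce along $\Pi_0$ to get $(\s_1,\tau_1)$, and set $e=e_0$. Then
\begin{equation}\label{range}
e\mid p\quad\text{and}\quad n-p\ge2e\qquad\text{for all used shifts }p.
\end{equation}
As long as $\G\not\subseteq e\ZZ$, choose $p'\in\G\setminus e\ZZ$ with $n-p'\ge e$, replace $e$ by $\gcd(e,p')$ and reduce along $\{p'\}$. This preserves \eqref{range}.

Such a $p'$ exists. Take a gap $c\not\equiv n\pmod e$. If $c\ge e$, use $p'=n-c$. If $c<e$, use $p'=p+m$ from Lemma~\ref{partner}, where $0<m<e$ and $n-p\ge2e$. Since $e$ decreases, the process stops, and then $e=\gcd\G$.

\begin{pro}\label{large}
The final value of $e$ is at least $y$.
\end{pro}
\begin{proof}
We show that for each pair in the sequence there is $d\ge y$ such that $\G\subseteq d\ZZ$ and $\theta$ is $d$-periodic off $n$. For $(\s_0,\tau_0)$ this follows from Lemmas~\ref{partner} and~\ref{euclid} with $c_*=n$.

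Let $d$ belong to one pair, and let $\G$, $G$ and $c_1=\min G$ belong to the next. All used shifts are multiples of $d$. So $d$ divides the current $e$, and $n-p\ge2d$ for every used shift $p$.

Suppose first that $c_1<d$. Take $p,m$ from Lemma~\ref{partner} for the gap $c_1$, and put $c_*=n-p$. Lemma~\ref{euclid} gives $d''$ with $y\le d''\le c_1<d$ such that $\theta$ is $d''$-periodic off $c_*$ on $[0,c_*)$. We have $\theta(x+d)=\theta(x)$ for the $d-1\ge d''$ consecutive integers $x$ with $c_*-2d<x<c_*-d$. By Lemma~\ref{path}, applied modulo $d''$ with $\delta=d$, we get $d'=\gcd(d,d'')\ge y$, and $\theta$ is $d'$-periodic off $c_*$ on $[0,c_*)$. As $\theta$ is $d$-periodic off $n$ and $n\equiv c_*\pmod d$, it is $d'$-periodic off $n$ everywhere. We replace $d$ by $d'$.

So we may assume that $d\le c_1$ and that $\theta$ is $d$-periodic off $n$. For each $p\in\G$, \eqref{theta} gives $\theta(x+p)=\theta(x)$ for $0\le x<d$. By Lemma~\ref{path} we may replace $d$ by $\gcd(d,p)$. We do this for all $p\in\G$.
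\end{proof}

From now on $(\s,\tau)$ and $e$ are the final ones. A \emph{track} is a class of marks under translation by multiples of $e$. A track and its marks are \emph{free} if the track meets both $S$ and $T+n$.

\begin{pro}\label{periodic}
All marks of $\tau\setminus\s$ are free. Every other track is, within $[0,n]$, contained in all words of $\C$ or disjoint from all of them.
\end{pro}
\begin{proof}
A mark of $\tau_0\setminus\s_0$ lies in $w\setminus w'$ for some $w,w'\in\C$, so it is free by \eqref{loc}. Each reduction removes marks from $v\cap\s$ and adds translates of them, by multiples of $e$, which lie outside $v$. All these marks are free by \eqref{loc} as well.

Fix a track which is not free. All our patterns agree on it. For its positions $x$ put $a(x)=1$ if the mark lies in $v$, and $a(x)=0$ otherwise. By Lemma~\ref{reduce},
\begin{equation}\label{mono}
a(x)\le a(x+p)\qquad\text{for all used shifts $p$ and }x\le n-p.
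\end{equation}
Suppose the inequality is strict for some $p\in\Pi_0$. We apply Lemma~\ref{locate} to $\s_0+p\subseteq\tau_1$ if the track misses $S$, and to $\s_1+p\subseteq\tau_0$ if it misses $T+n$. We find that
\begin{enumerate}
\item[(i)] the mark at $x$ lies in $T+c$ with $c\in G_0$, or
\item[(ii)] the mark at $x+p$ lies in $S+p'$ with $p'\in\G_0$.
\end{enumerate}

\textit{Case A.} Let $p=m_0$. In (i), $n-c$ is a positive multiple of $p$, so $a(x+p)\le a(x+n-c)=0$. In (ii), either $p'$ is a positive multiple of $p$, so that $a(x)\ge a(x+p-p')=1$, or $p'=0$, so that $x=0$ and $a(x)=1$. Both are contradictions. Hence $a$ has period $m_0=e_0$.

\textit{Case B.} Let $p=n-c_0=\max\G_0$. In (i) we have $c=c_0$, so $a(x+p)=0$. In (ii) we have $p'=p$ or $x=0$, so $a(x)=1$. Hence $a$ has period $p$. Note that $m_0+p\le n$. The permutation of $[0,m_0+p)$ which sends $x$ to $x+m_0$ for $x<p$, and to $x-p$ otherwise, does not decrease $a$. So $a$ is constant on its cycles, and $a$ has period $\gcd(m_0,p)$.

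Finally, suppose $a$ has a period $q$ divisible by $e$, and $p$ is a used shift with $n-p\ge q$. By \eqref{mono}, $a$ does not decrease along the cycles of $x\mapsto x+p$ modulo $q$, so it has period $\gcd(q,p)$. This applies to all $p\in\Pi_0$, because $n-p\ge c_0\ge m_0$, and gives the period $e_0$. It then applies to the later shifts in the order in which they were chosen. So $a$ has period $e$, which means that it is constant.
\end{proof}

Write $n=Ne+\nu$ with $0\le\nu<e$, and put $F=S\cap(T+\nu)$.

\begin{Le}\label{two}
Assume (H2). Then $F$ has two elements, and the free marks are those of $F+je$ for $0\le j\le N$. Every $w\in\C$ contains both of them for $j=0$, neither for $j=N$, and exactly one for $0<j<N$. Conversely, every such choice of free marks gives the word of a thickened ribbon.
\end{Le}
\begin{proof}
Suppose $(e,\nu)$ is $(y,0)$, $(y,1)$ or $(y+1,0)$. By Proposition~\ref{periodic} every open and every close of $v$ is congruent to $0$, $y$, $\nu-1$ or $\nu$ modulo $e$. This contradicts (H2).

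In all other cases $\nu-1+e>y$. So the free marks of $S$ are those of $F$, and all free marks are translates of these. We have $|F|=2$ if $\nu=0$, $2\le\nu\le y-1$ or $\nu=y+1$. We have $|F|=3$ if $\nu\in\{1,y\}$, and $F=\emptyset$ otherwise.

Take $w,w'\in\C$ and a mark in $w\setminus w'$. It is free, and by \eqref{loc} it lies in $F+p\subseteq T+c$ for some $0<p\in\G$ and some gap $c<n$. Each of the $|\G|-1$ disjoint sets $T+c'$ with $n>c'\in G$ contains a mark of $w\setminus\s$. Each of the $|\G|-1$ disjoint sets $F+p'$ with $0<p'\in\G$ contains a mark of $\tau\setminus w$, since $S+p'\not\subseteq w$. By \eqref{count}, $w$ contains at most one mark of $F+p$ and misses at most one. So $|F|=2$.

Let $0<j<N$. By Proposition~\ref{periodic} the marks of $F+je$ are placed as follows.
\begin{itemize}
\item If $\nu=0$, they are the two marks at $je$, between a close at $je-1$ and an open at $je+y$.
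\item If $2\le\nu\le y-1$, they lie at $je+\nu-1$ and $je+\nu$, between opens at $je$ and $je+y$. Omitting either of them turns a letter into a close.
\item If $\nu=y+1$, they are the two marks at $je+y$, between an open at $je$ and a close at $je+y+1$.
\end{itemize}
All other positions in between are letters. In each case opens and closes alternate if and only if exactly one of the two marks is present.
\end{proof}

Number the two marks of $F$. Let $A$ be a ribbon with $N$ boxes and let $U_A,V_A\subseteq[0,N]$ describe its word. We define $A\circ E$ to be the word which agrees with $v$ on the tracks that are not free, contains the first mark of $F+je$ if $j\in U_A$, and contains the second if $j\in V_A$. Here $E$ is the diagram given by the same rule for $N=1$. By Lemma~\ref{two}, every word of $\C$ is $A\circ E$ for exactly one ribbon $A$.

For one of the two numberings this is the composition $A\circ_WE$ of \cite{MW} written in words, where $W$ is a ribbon with $\nu$ boxes. We will not use this. In particular the ``if'' part of the next statement is known \cite{MW,OH}, but our argument gives both parts.

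\begin{pro}\label{comp}
Let $A,A'$ be ribbons with $N$ boxes. Then $A\circ E\sim A'\circ E$ if and only if $A\sim A'$.
\end{pro}
\begin{proof}
Let $\epsilon$ be the union of $v$ and all free marks. It is invariant under translation by $e$ and has $N+1$ more marks than $v$, so $\dim M_\epsilon(H)\ge N+1$. Let $\Omega$ be the open set of those $H$ for which equality holds and some unit $L\in M_\epsilon(H)$ has nonzero coordinates at both marks of $F$. The strings of $\epsilon$ are the $z^{je}f$ for $0\le j\le N$, so $H_*\in\Omega$.

For $H\in\Omega$ we have $M_\epsilon(H)=\CC[z^e]L$. Collect the coordinates of $L$ on the two free tracks into units $f_1,f_2\in\CC[t]/(t^{N+1})$. Those of $\phi(z^e)L$ are then $\phi f_1$ and $\phi f_2$. Let $\tilde H$ be $f_2/f_1$, rescaled to have constant term $1$. Comparing kernels gives
\[s_{A\circ E}(H)=0\iff s_A(\tilde H)=0\qquad(H\in\Omega),\]
and likewise for $A'$.

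If $A\sim A'$, the irreducible polynomials $s_{A\circ E}$ and $s_{A'\circ E}$ have the same zeros in $\Omega$, and $H_*$ is one of them. So they are proportional. They are equal because the leading monomial of a skew Schur function has coefficient $1$.

Conversely, let $A\circ E\sim A'\circ E$. Take a generic pair $(L,P)$ with constant terms $1$ supported on $A\circ E$. Then $H=P/L$ lies in $\Omega$ and is a zero of $s_{A'\circ E}$. The series $f_1,f_2$ are generic with supports $U_A,V_A$, so $\tilde H$ is a generic zero of $s_A$. Hence $s_A$ divides $s_{A'}$. Both have degree $N$, so they are equal.
\end{proof}

\begin{Bsp}
Let $D=(8,8,7,4)/(6,4,2)$. Then $n=11$ and $y=3$. The word has opens at $0,3,6,9$ and closes at $4,8,10,11$, so (H1) and (H2) hold. We have $e=3$, $\nu=2$ and $E=(4,4)/(2)$, and $A$ is one of the two bent ribbons with three boxes. The other one gives $(8,8,6,5)/(6,4,2)\sim D$.
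\end{Bsp}

The class of $D$ is the disjoint union of $\C$ and $\C^*$. So Lemma~\ref{two}, Proposition~\ref{comp} and Theorem~\ref{known}(3) together prove our result.

\begin{Sa}\label{main}
Let $D$ be a connected skew diagram satisfying (H1) and (H2). Then
\begin{itemize}
\item $D$ is equivalent only to $D$ and $D^*$,
\item or $D=A\circ E$ for a ribbon $A$, and the diagrams equivalent to $D$ are exactly the diagrams $A'\circ E$ and $(A'\circ E)^*$ with $A'\sim A$.
\end{itemize}
In the second case the class of $D$ has twice as many elements as the class of $A$. In both cases its size is a power of $2$.
\end{Sa}

\end{document}
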